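# Exact Desynchronization Law and Attractor Dimensions in Frustrated Synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lorenz system driven by two competing, independent Lorenz systems synchronizes with neither. Simulations by Sinha indicated that the desynchronization grows quadratically with the competition parameter, and that the response attractor spreads out in phase space. We treat this model rigorously at the classical parameter values, for any number $N\ge2$ of drivers and all nonzero coupling weights. The desynchronization is obtained in closed form. The response attractor is the closure of its interior, and its natural measure has a density, however weak the competition. The natural measure of the whole coupled system has dimension
$$2N+\min(1,N\lambda/b)+\max(0,N\lambda-b)/\chi ,$$
where $\lambda,0,-\chi$ are the Lyapunov exponents of a driver and $b=8/3$. The Kaplan–Yorke formula therefore holds for this system if and only if $N\lambda\le b$.

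PACS no.: 05.45.Xt, 05.45.Df.

Keywords: Synchronization, Frustration, Lorenz System, Kaplan–Yorke Formula.

## 1 Introduction

A chaotic system can be made to follow another by replacing one of its variables with the corresponding variable of the driver, as Pecora and Carroll showed [1]. With several independent drivers, the response cannot follow them all. One then wants to know how closely it follows each, and on what kind of set it moves.

Sinha [2] studied these questions for two Lorenz drivers with weights $a$ and $1-a$, and called the effect frustrated synchronization. He proved local stability of the response. He found numerically that a correlation-based measure of desynchronization scales as $a^\beta$ with $\beta\simeq2$, and that the attractor thickens as $a$ approaches $1/2$. The case of more drivers was left open. Vieira et al. [3] later simulated responses to sums of several chaotic signals under feedback coupling.

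The geometry of the response is related to the effect of filtering on chaos. Badii et al. [4] predicted from the conjectured Kaplan–Yorke formula [5] that a slowly relaxing filter raises the dimension of a chaotic signal. Slow relaxation can also make the response a nondifferentiable function of the driver [6], which is known as weak synchronization [7]. Lyapunov exponents alone do not decide whether this happens. With a single Lorenz driver, the response has the same conditional exponents as in Sinha's model, yet it copies the driver and the dimension does not rise.

Dimension formulas of this kind have been proved for filters driven by toral automorphisms [8] and for prevalent couplings of baker's maps [9]. They are also known for graphs of Weierstrass type [10, 11] and for surface repellers [12]. These theorems do not cover a prescribed polynomial coupling of Lorenz flows.

This paper determines the correlations and dimensions in Sinha's model, with no genericity assumption. The reduction of a dimension problem to the study of strong stable manifolds follows Ledrappier [10]. Our additional step is to shift the clocks of the drivers separately and to apply Alberti's rank-one theorem [13] to the resulting family of functions. No transversality estimate is needed. Section 2 describes the model and solves the response equations. Section 3 contains the three results and their proofs. Section 4 discusses their consequences and limits.

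## 2 Competition among $N$ Lorenz systems

Each driver obeys
$$\dot x=\sigma(y-x),\qquad \dot y=rx-y-xz,\qquad \dot z=xy-bz, \tag{1}$$
with $\sigma=10$, $r=28$, $b=8/3$. The flow $\phi_t$ is real analytic and defined for all real $t$. We use the following published facts about its attractor $\Lambda$, all of which build on Tucker's theorem [14].

* **(F1)** $\Lambda$ is the support of its unique physical measure $\mu$. The exponents of $\mu$ are $\lambda>0$, $0$ and $-\chi$, and its entropy is $\lambda$. Its conditional measures on the two-dimensional centre-unstable manifolds are absolutely continuous, and these manifolds lie in $\Lambda$ [15].
* **(F2)** $\mu$ is mixing [16].
* **(F3)** The one-dimensional stable manifolds form a uniformly contracted $C^1$ foliation of a neighbourhood of $\Lambda$, transverse to the centre-unstable manifolds [17].

The trace of the Jacobian gives $\chi=\lambda+\sigma+1+b$, so $b<\sigma<\chi$. By uniqueness, $\mu$ is invariant under the reflection $(x,y,z)\mapsto(-x,-y,z)$.

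Write $\omega=(p_1,\dots,p_N)$, with $p_i=(x_i,y_i,z_i)$, for the state of the drivers. Their joint flow $\Phi_t$ preserves $P=\mu^{\otimes N}$ and is mixing, with entropy $N\lambda$. Averages with respect to $P$ are denoted by $\mathbb E$. For $s\in\mathbb R^N$, the clock shift
$$S_s\omega=(\phi_{s_1}p_1,\dots,\phi_{s_N}p_N)$$
commutes with $\Phi_t$ and preserves $P$.

**Throughout, $N\ge2$ and $a_1,\dots,a_N$ are arbitrary nonzero real numbers.** The response $(X,Y,Z)$ is defined by
$$Y=\sum_i a_iy_i,\qquad \dot X=\sigma(Y-X),\qquad \dot Z=XY-bZ. \tag{2}$$
Sinha's model is the case $N=2$, $(a_1,a_2)=(a,1-a)$.

Put $\Delta=X-\sum a_ix_i$ and $\zeta=Z-X^2/(2\sigma)$. Then
$$\dot\Delta=-\sigma\Delta,\qquad \dot\zeta=-b\zeta+cX^2,\qquad c=1-\frac{b}{2\sigma}=\frac{13}{15}. \tag{3}$$
Hence, for $\omega\in\Lambda^N$, every response trajectory converges with error $O(e^{-bt})$ to
$$X(t)=\sum_i a_ix_i(t),\qquad Z(t)=\frac{X(t)^2}{2\sigma}+c\int_0^\infty e^{-bu}X(t-u)^2\,du. \tag{4}$$
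The frustrated state is thus globally stable. Equations (2) and (4) at $t=0$ define a continuous *synchronization function* $\Gamma:\Lambda^N\to\mathbb R^3$, $\Gamma(\omega)=(X,Y,Z)$.

The *response attractor* is $\Gamma(\Lambda^N)$, and its natural measure is $\Gamma_*P$. The natural measure $\nu$ of the whole system is the joint law of $(\omega,X,Z)$ in $\mathbb R^{3N+2}$. By ergodicity, these measures give the time averages for $P$-almost every state of the drivers and every initial state of the response.

A measure $m$ has *exact dimension* $d$ if $\log m(B(u,\eta))/\log\eta\to d$ as $\eta\to0$, for $m$-almost every $u$. Its Hausdorff and information dimensions then equal $d$ [18]. We write $\underline{\dim}(m,u)$ for the lower limit of this ratio.

## 3 Analytical Results

### 3.1 The desynchronization law

Let $\rho_k$ be the linear correlation coefficient of $Z$ and $z_k$. Let $V>0$ be the variance of $z$, and let $C(t)=\mathbb E[x(0)x(t)]$, both for one free Lorenz system.

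**Theorem 1.** *The correlations are*
$$\rho_k=\frac{a_k^2}{\sqrt{\sum_i a_i^4+\kappa\sum_{i<j}a_i^2a_j^2}}, \tag{5}$$
*where the positive constant*
$$\kappa=\frac1V\left[\frac{C(0)^2}{\sigma^2}+\Big(\frac4b-\frac b{\sigma^2}\Big)\int_0^\infty e^{-bu}C(u)^2\,du\right] \tag{6}$$
*depends neither on $N$ nor on the weights. In particular, Sinha's desynchronization $\delta=1-\rho_2$ is*
$$\delta=1-\frac{(1-a)^2}{\sqrt{(1-a)^4+\kappa a^2(1-a)^2+a^4}}=\frac\kappa2a^2+\kappa a^3+O(a^4). \tag{7}$$

*Proof.* Let $M$ be the measure on $[0,\infty)$ consisting of a point mass $1/(2\sigma)$ at $0$ and the density $ce^{-bu}$. Put $w_{ij}=\int x_i(-u)x_j(-u)\,dM(u)$. The calculation (3), applied to a driver itself, gives $w_{ii}=z_i$. So (4) reads
$$Z=\sum_i a_i^2z_i+2\sum_{i<j}a_ia_jw_{ij}.$$

Reflecting driver $i$ preserves $P$ and every $z_k$. Among the cross terms, it reverses exactly those with index $i$. The $w_{ij}$ with $i<j$ therefore have mean zero, and are uncorrelated with each other and with every $z_k$. Thus
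$$\operatorname{Cov}(Z,z_k)=a_k^2V,\qquad \operatorname{Var}Z=V\sum_i a_i^4+4\,\mathbb E[w_{12}^2]\sum_{i<j}a_i^2a_j^2 .$$
By independence,
$$\mathbb E[w_{12}^2]=\iint C(u-v)^2\,dM(u)\,dM(v)=\frac{C(0)^2}{4\sigma^2}+\Big(\frac c\sigma+\frac{c^2}b\Big)\int_0^\infty e^{-bu}C(u)^2\,du .$$
Since $c/\sigma+c^2/b=1/b-b/(4\sigma^2)$, this gives (5) and (6). Equation (7) is the case $N=2$. ∎

### 3.2 The response attractor

**Theorem 2.** *The measure $\Gamma_*P$ is absolutely continuous with respect to volume in $\mathbb R^3$, and the response attractor is the closure of its interior. Its Hausdorff, box and information dimensions all equal 3.*

*Proof.* We use the coordinates $(X,\dot X,\zeta)$, which are related to $(X,Y,Z)$ by a diffeomorphism. A local centre-unstable manifold of $\Phi_t$ is a product of $N$ surfaces, each swept out by flowing a local unstable curve. Along it, the derivatives of $\Phi_t$ are bounded uniformly in $t\le0$. We may therefore differentiate (4) under the integral, and $\Gamma$ is $C^1$ on each such manifold. We show that its derivative there has rank 3 almost everywhere.

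Fix a typical $\omega$. Let $v_1$ and $v_2$ be the flow directions of drivers 1 and 2, and let $v_3$ be the unstable direction of driver 1. The variations of $X(t)$ along these vectors are
$$\xi_1=a_1\dot x_1,\qquad \xi_2=a_2\dot x_2,\qquad \xi_3=a_1x',$$
where $(x',y',z')$ is a nonzero solution of the linearization of (1) that tends to zero as $t\to-\infty$.

These three functions are linearly independent. Indeed, suppose $\sum c_j\xi_j\equiv0$. Then $c_1\xi_1+c_2\xi_2\to0$ as $t\to-\infty$. By the ergodic theorem its mean square over negative times is $(c_1^2a_1^2+c_2^2a_2^2)\,\mathbb E[\dot x^2]$, so $c_1=c_2=0$. If $x'\equiv0$, the first two linearized equations give $y'\equiv0$ and $x_1z'\equiv0$. The nonzero solution $(x',y',z')$ would then vanish at some time, which is impossible. Hence $c_3=0$.

Put $g(t)=e^{bt}X(t)$ and $I_j(t)=\int_{-\infty}^t g\,\xi_j\,du$. These functions are analytic, and $g\not\equiv0$ because $\mathbb E[X^2]>0$. So $I_1,I_2,I_3$ are linearly independent analytic functions, and their Wronskian has only isolated zeros. With $I=(I_j)$ and $\xi=(\xi_j)$, this Wronskian is
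$$\det(I,\dot I,\ddot I)=g^2\det(I,\xi,\dot\xi).$$
On the other hand, the derivative of $\Gamma$ at $\Phi_t\omega$ sends $D\Phi_tv_j$ to
$$\big(\xi_j(t),\ \dot\xi_j(t),\ 2ce^{-bt}I_j(t)\big).$$
The rank is therefore 3 except at isolated times. By Fubini's theorem and the invariance of $P$, it is 3 at $P$-almost every point.

Near such a point, the restriction of $\Gamma$ to the centre-unstable manifold is a submersion, so preimages of null sets are null. With (F1), this proves absolute continuity. A submersion is also open, and the manifold lies in $\Lambda^N$. So $\Gamma(\omega)$ is an interior point of $\Gamma(\Lambda^N)$ for almost every $\omega$. Such $\omega$ are dense in $\Lambda^N$, which completes the proof. ∎

### 3.3 The dimension of the coupled system

**Theorem 3.** *The measure $\nu$ has exact dimension*
$$D_N=\begin{cases}2N+N\lambda/b, & N\lambda\le b,\\[2pt] 2N+1+(N\lambda-b)/\chi, & N\lambda> b.\end{cases} \tag{8}$$

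Two published theorems enter the proof.

**Ledrappier–Young** [19]. Consider an ergodic measure of a $C^2$ diffeomorphism of a compact manifold. Let $-\chi_1<-\chi_2<\cdots$ be its distinct negative exponents, with nested stable manifolds $W^1\subset W^2\subset\cdots$. For any measurable partition subordinate to $W^j$, the conditional measures have a constant exact dimension $d_j$, independent of the partition. With $d_0=0$, each difference $d_j-d_{j-1}$ lies between zero and the multiplicity of $-\chi_j$, and the entropy is $\sum_j\chi_j(d_j-d_{j-1})$. The upper pointwise dimension of the measure is almost everywhere at most $\max_jd_j$ plus the number of nonnegative exponents, counted with multiplicity.

We apply this to time-one maps, after cutting off the vector field outside a large ball.

**Alberti** [13]. If $u:\mathbb R^n\to\mathbb R^k$ is locally of bounded variation and $D^su$ is the singular part of its derivative, then the matrix $dD^su/d|D^su|$ has rank one $|D^su|$-almost everywhere.

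**Step 1: Two lemmas on measures.** The first is a standard slicing inequality (cf. [19]).

**Lemma 1.** *Let $m$ be a finite measure on a Euclidean space, and let $\pi$ be a Lipschitz map into another. If the conditional measures on the fibres of $\pi$ have exact dimension $d$, then*
$$\underline{\dim}(m,u)\ge d+\underline{\dim}(\pi_*m,\pi u)\quad\text{for $m$-almost every }u.$$

*Proof.* Let $E$ be the set of $u$ whose fibre measure gives $B(u,\eta)$ mass at most $\eta^{d-\varepsilon}$ for all $\eta\le2\eta_0$. Let $L$ be the Lipschitz constant. Integrating over the fibres that meet $E\cap B(u,\eta)$ gives
$$m(E\cap B(u,\eta))\le(2\eta)^{d-\varepsilon}\,\pi_*m\big(B(\pi u,L\eta)\big),\qquad \eta\le\eta_0.$$
By the Besicovitch density theorem, the left side is asymptotic to $m(B(u,\eta))$ at almost every $u\in E$. Take logarithms and let $\eta\to0$. Then let $\eta_0\to0$ and $\varepsilon\to0$. ∎

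The second lemma says that graphs which make up a singular measure cannot typically cross. It is a form of Alberti's principle that a singular measure has at most one normal direction.

**Lemma 2.** *Let $m$ be a probability measure on a compact metric space. Let $f_\omega\in C^1(\mathbb R^N)$ depend measurably on $\omega$, with $f_\omega$ and $\nabla f_\omega$ locally bounded uniformly in $\omega$. Suppose that, for almost every $s$, the law of $f_\omega(s)$ under $m$ is singular with respect to length. Then there is a Borel function $q$ such that*
$$\nabla f_\omega(s)=q(s,f_\omega(s))\quad\text{for }(ds\times m)\text{-almost every }(s,\omega).$$

*Proof.* Let $\theta$ be the image of $ds\times m$ under $(s,\omega)\mapsto(s,f_\omega(s))$. By Fubini's theorem it is a singular measure on $\mathbb R^{N+1}$. Let $m_{s,v}$ be the conditional law of $\omega$ over the point $(s,v)$, and let $\langle\cdot\rangle$ denote its averages. For continuous $\psi$ define
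$$u_\psi(s,v)=\int\psi(\omega)\,\mathbf 1\{v>f_\omega(s)\}\,dm(\omega).$$
Its distributional gradient is
$$Du_\psi=\big(-\langle\psi\nabla f\rangle,\ \langle\psi\rangle\big)\,\theta .$$

The pair $(u_1,u_\psi)$ is thus locally of bounded variation. Its derivative is purely singular, and its variation measure dominates $\theta$. By Alberti's theorem the two rows of the derivative are parallel, that is,
$$\langle\psi\nabla f\rangle=\langle\psi\rangle\langle\nabla f\rangle\qquad\theta\text{-almost everywhere}.$$
Let $\psi$ run through a countable dense set. For $\theta$-almost every $(s,v)$, we obtain $\nabla f_\omega(s)=\langle\nabla f\rangle$ for $m_{s,v}$-almost every $\omega$. Take $q=\langle\nabla f\rangle$. ∎

**Step 2: A general filter.** For any smooth $G:\mathbb R^{3N}\to\mathbb R$, consider the drivers together with
$$\dot\zeta=-b\zeta+G(\omega). \tag{9}$$
The graph of $H_G(\omega)=\int_{-\infty}^0e^{bt}G(\Phi_t\omega)\,dt$ over $\Lambda^N$ is invariant. Let $\nu_G$ be the lift of $P$ to this graph. It is mixing, has entropy $N\lambda$, and has $2N$ nonnegative exponents. Its negative exponents are $-\chi$, with multiplicity $N$, and $-b$.

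Let $d(G)$ be its dimension along the strong stable manifolds, which have rate $\chi$. Let $d(G)+\gamma(G)$ be its dimension along the full stable manifolds. By Ledrappier–Young,
$$\chi\,d(G)+b\,\gamma(G)=N\lambda,\qquad d(G)\ge0,\qquad 0\le\gamma(G)\le1. \tag{10}$$
The diffeomorphism $(\omega,\zeta)\mapsto(S_s\omega,\zeta)$ carries the system forced by $G\circ S_s$, with its measure, to the system forced by $G$. Therefore
$$d(G\circ S_s)=d(G),\qquad \gamma(G\circ S_s)=\gamma(G)\qquad\text{for every }s. \tag{11}$$

We next describe the stable manifolds explicitly. Using (F3), cover $\Lambda^N$ by finitely many small foliation boxes with $P$-null boundaries. Make the boxes disjoint by taking successive differences, and cut them along the $N$-dimensional stable discs. We call the resulting sets *plaques*. For a plaque $A$, let $P_A$ be the conditional measure, and let $o_A$ be the point where its disc meets a fixed transversal of the box.

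Almost every disc is a compact piece of the stable manifold of a Lyapunov regular point. The stable manifold theorem then gives, for every $\varepsilon>0$ and all $\omega,\tilde\omega$ in the disc,
$$|\Phi_t\tilde\omega-\Phi_t\omega|\le K_{A,\varepsilon}\,e^{-(\chi-\varepsilon)t}\,|\tilde\omega-\omega|,\qquad t\ge0. \tag{12}$$
Since $\chi>b$, the function
$$R_G(\omega)=\int_0^\infty e^{bt}\big[G(\Phi_t\omega)-G(\Phi_to_A)\big]\,dt$$
is well defined and Lipschitz on $A$. Two solutions of (9) starting at $(\omega,\zeta)$ and $(\tilde\omega,\tilde\zeta)$ in $A\times\mathbb R$ satisfy
$$\tilde\zeta(t)-\zeta(t)=e^{-bt}\big[\tilde\zeta+R_G(\tilde\omega)-\zeta-R_G(\omega)\big]+O(e^{-(\chi-\varepsilon)t}).$$
So the sets $A\times\mathbb R$ are open pieces of stable manifolds. The level sets of $\zeta+R_G(\omega)$ in them are open pieces of strong stable manifolds, and are Lipschitz graphs over $A$.

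Put $\Pi_G=H_G+R_G$. We draw three conclusions.

* **(a)** *The conditional measures of $P_A$ on the level sets of $\Pi_G$ have exact dimension $d(G)$, for almost every $A$.* They are bi-Lipschitz images of the strong stable conditional measures of $\nu_G$.

* **(b)** *If $\gamma(G)<1$, the law of $\Pi_G$ under $P_A$ is singular, for almost every $A$.* Apply Lemma 1 to the conditional measure on $A\times\mathbb R$ and the map $\zeta+R_G(\omega)$. The law has lower pointwise dimension at most $\gamma(G)<1$ almost everywhere, so it has no absolutely continuous part.

* **(c)** *$\nu_G$ has exact dimension $2N+d(G)+\gamma(G)$.* The upper bound is part of the Ledrappier–Young theorem. For the lower bound, let $\pi$ project a box along its stable discs to the $2N$-dimensional transversal. By (F3), $\pi$ is $C^1$ and is a local diffeomorphism on each centre-unstable manifold. By (F1), the projected measure is absolutely continuous. Now apply Lemma 1 to the map $(\omega,\zeta)\mapsto\pi\omega$, whose fibres are the sets $A\times\mathbb R$.

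**Step 3: Clock shifts separate points.** From now on $G=c\,(\sum a_ix_i)^2$. By (3), $\nu$ lives on the hyperplane $\Delta=0$, and there it is $\nu_G$ up to a smooth change of coordinates. For $\omega\in A\cap\Lambda^N$ define
$$f_\omega(s)=\Pi_{G\circ S_s}(\omega),\qquad s\in\mathbb R^N .$$

Near any real $s$, the function $G(S_s\omega)$ extends holomorphically in $s$. The extension is uniformly bounded and uniformly Lipschitz in $\omega$ on a ball containing all the orbits concerned. By (12), the integrals defining $f_\omega$ converge uniformly on this complex neighbourhood. So $f_\omega$ is real analytic on $\mathbb R^N$, and each of its derivatives is locally bounded uniformly in $\omega\in A\cap\Lambda^N$.

For a multi-index $\alpha$, put $G^\alpha=\partial_s^\alpha(G\circ S_s)|_{s=0}$. The group law for $S_s$ gives
$$\partial^\alpha f_\omega(s)=\Pi_{G^\alpha\circ S_s}(\omega). \tag{13}$$

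**Lemma 3.** *Let $A$ satisfy (12), and let $\omega,\tilde\omega\in A\cap\Lambda^N$. Suppose that the forward orbit of $\omega$ is equidistributed for $P$. If $f_\omega\equiv f_{\tilde\omega}$, then $\omega=\tilde\omega$.*

*Proof.* Fix $j$. Along the orbit of $\omega$ put $v=a_jx_j$ and $u=\sum_{i\ne j}a_ix_i$, and define $\tilde v,\tilde u$ likewise for $\tilde\omega$. By (12) and the boundedness of $\Lambda$, both
$$k(t)=e^{bt}(\tilde v-v)(t)\qquad\text{and}\qquad e^{bt}(\tilde u-u)(t)$$
decay exponentially as $t\to\pm\infty$.

Take $s_j=0$ and $s_i=\tau$ for $i\ne j$. The hypothesis gives
$$\int_{\mathbb R}e^{bt}\Big[\big(\tilde u(t+\tau)+\tilde v(t)\big)^2-\big(u(t+\tau)+v(t)\big)^2\Big]dt=0 .$$
Use the identity
$$(\tilde u+\tilde v)^2-(u+v)^2=2(\tilde v-v)u+(\tilde v^2-v^2)+(\tilde u-u)(\tilde u+u+2\tilde v).$$
The second term contributes a constant independent of $\tau$. The third contributes $O(e^{-b\tau})$, as the substitution $t\mapsto t-\tau$ shows. Hence $\int k(t)u(t+\tau)\,dt$ converges as $\tau\to\infty$.

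With $k$ held fixed, this integral is $\Psi(\Phi_\tau\omega)$, where
$$\Psi=\sum_{i\ne j}a_i\int_{\mathbb R}k(t)\,x_i\circ\Phi_t\,dt$$
is a continuous function on $\Lambda^N$. A continuous function that converges along an equidistributed orbit has zero variance. Let $\Sigma$ be the spectral measure of $x$, whose Fourier transform is $C$. Then
$$0=\operatorname{Var}\Psi=\Big(\sum_{i\ne j}a_i^2\Big)\int|\hat k|^2\,d\Sigma .$$

The prefactor is positive because there is a competing driver. The measure $\Sigma$ is nonzero, and it has no atoms because $C(t)\to0$ by (F2). So $\hat k$ has uncountably many real zeros. It is analytic in a strip, and therefore $k\equiv0$.

Thus $x_j\equiv\tilde x_j$. The relations $y=x+\dot x/\sigma$ and $xz=rx-y-\dot y$, at a time when $x_j\ne0$, show that the two orbits of driver $j$ coincide. This holds for every $j$. ∎

**Step 4: Proof of Theorem 3.** There are two cases.

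**Case I:** $\gamma(G)<1$. We show that $d(G)=0$.

Suppose that $\gamma(G^\alpha)<1$ for some $\alpha$. By (11), (13) and (b), for every $s$ the law of $\partial^\alpha f_\omega(s)$ under $P_A$ is singular for almost every $A$. All the functions involved are jointly measurable, so Fubini's theorem allows us to apply Lemma 2 to $\partial^\alpha f_\omega$ on almost every plaque. Let $e_j$ be the $j$th unit multi-index. For almost every $s$, almost every $A$ and each $j$, we find that
$$\partial^{\alpha+e_j}f_\omega(s)\ \text{ is $P_A$-almost everywhere a function of }\ \partial^\alpha f_\omega(s). \tag{14}$$

Fix such an $s$. By (14), the partition of $A$ into level sets of $\Pi_{G^\alpha\circ S_s}$ refines, up to null sets, the partition into level sets of $\Pi_{G^{\alpha+e_j}\circ S_s}$. By (a) and (11), almost every conditional measure of the coarser partition is carried by a Borel set of Hausdorff dimension $d(G^{\alpha+e_j})$. That set also carries almost all the finer conditional measures into which it decomposes, and these have exact dimension $d(G^\alpha)$. Hence $d(G^\alpha)\le d(G^{\alpha+e_j})$, and (10) gives
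$$\gamma(G^{\alpha+e_j})\le\gamma(G^\alpha)<1 .$$

By induction from $\alpha=0$, statement (14) holds for every $\alpha$ and $j$. These are countably many conditions, so we may choose one $s$ that satisfies them all. Almost every plaque then has a subset of full measure on which the single number $f_\omega(s)$ determines the whole Taylor series of $f_\omega$ at $s$. We may also assume that all points of this subset have equidistributed forward orbits.

By analyticity and Lemma 3, $\Pi_{G\circ S_s}$ is injective on that subset. The conditional measures on its level sets are point masses, so $d(G)=0$ by (a) and (11). Equation (10) now gives $\gamma(G)=N\lambda/b$. In particular, $N\lambda<b$.

**Case II:** $\gamma(G)=1$. Then (10) gives $d(G)=(N\lambda-b)/\chi$. In particular, $N\lambda\ge b$.

So Case I occurs exactly when $N\lambda<b$. In both cases, (c) yields (8). ∎

## 4 Discussion

Equation (7) proves the exponent $\beta=2$ observed in [2] at $r=28$, and gives the rest of the curve in terms of one constant. Equation (5) settles the dependence on the number of drivers. It gives the parameter-free relation $\rho_j/\rho_k=a_j^2/a_k^2$. For equal weights,
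$$\rho_k=\big[N+\kappa N(N-1)/2\big]^{-1/2},$$
which decays as $1/N$, whereas the correlation of $X$ with $x_k$ is $N^{-1/2}$.

Theorem 2 shows that the change in dimension is abrupt. Argument (c), applied without a filter, gives the free Lorenz measure the dimension $2+\lambda/\chi$. In Sinha's model the information dimension of the response has this value at $a=0$ and $a=1$, and equals 3 everywhere in between.

By the same argument, the drivers alone have dimension $2N+N\lambda/\chi$. Theorem 3 shows that the response adds
$$(1-b/\chi)\min(1,N\lambda/b)>0,$$
whatever the weights. This proves, for the present model, the dimension increase predicted for filters in [4]. It also shows that $\Gamma$ is not Lipschitz on any set of positive $P$-measure, since passing to a Lipschitz graph preserves Hausdorff dimension. Frustrated synchronization is therefore always weak.

The exponents of $\nu$ are $\lambda$, $0$ and $-\chi$, each $N$ times, together with $-b$ and $-\sigma$. For exponents $\ell_1\ge\ell_2\ge\cdots$, the Kaplan–Yorke value is $J+(\ell_1+\dots+\ell_J)/|\ell_{J+1}|$, where $J$ is the last index with a nonnegative partial sum. If $N\lambda\le b$, this equals $D_N$. If $N\lambda>b$, it is strictly larger, because $\sigma<\chi$. The discrepancy arises because the exponent $-\sigma$ is transverse to the invariant hyperplane $\Delta=0$. For the system restricted to that hyperplane, the formula holds for every $N\ge2$.

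The published numerical value $\lambda\approx0.9056$ [20] gives $2\lambda<b<3\lambda$. With this value, the Kaplan–Yorke formula holds for Sinha's eight-dimensional system and fails from three drivers onwards. It gives $D_2\approx4.68$, against $4.12$ for the two drivers alone. None of the proofs uses this numerical value.

Two questions remain open. The dimension estimated numerically in [2] was the correlation dimension, which can be smaller than the information dimension and is not determined here. It would equal 3 if the density in Theorem 2 were shown to be square integrable. Also, (F1)–(F3) are not available at the values $r=50$ and $70$ simulated in [2]. There the proof of Theorem 1 applies provided each driver is described by the same compactly supported, reflection-symmetric, mixing measure with $V>0$.
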